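\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\V}{\mathcal{V}}
\newcommand{\VCAT}{\mathcal{V}\text{-}CAT}
\newcommand{\Fib}{\mathrm{Fib}}
\newcommand{\Ps}{\mathrm{Ps}}
\newcommand{\Champ}{\mathrm{Champ}}
\newcommand{\Hom}{\mathbf{Hom}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\W}{\mathrm{W}}

\begin{document}

\title[Stacks as fibrant objects of a Quillen model category]
{Stacks as fibrant objects of a Quillen model category of fibred categories}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the ordinary category of fibred categories over a small base
and cartesian functors is locally presentable. Stanculescu's generalized
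model category for stacks is therefore a Quillen model category. We show
that it is combinatorial, determine its fibrations, and extend it from sites
to bicategorical sites. Conversely, every model structure with the same
cofibrations whose weak equivalences are stable under pullback along
isofibrations comes from a unique topology. Enriched fibred categories are
treated as well, and give a proper model category whose fibrant objects are
stacks of $\infty$-categories.
\end{abstract}
\maketitle

\section{Introduction}

Model categories for stacks go back to A. Joyal and M. Tierney \cite{JT}, who
work with sheaves of categories, and to S. Hollander \cite{Ho}, who works with
groupoids. Stacks in the generality of J. Giraud \cite{Gi} were treated by
A. E. Stanculescu \cite{St}. Let $E$ be a site and $\Fib(E)$ the category of
fibred categories over $E$ and cartesian functors. The main theorem of
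\cite{St}, Theorem 29, makes $\Fib(E)$ a proper \emph{generalized} model
category $\Champ(E)$. Its weak equivalences are the local equivalences, its
cofibrations are the maps injective on objects, and its fibrant objects are the
stacks. `Generalized' means that the only limits and colimits required are
initial and terminal objects, pushouts of cofibrations and pullbacks of
fibrations. The notion was introduced on the grounds that $\Fib(E)$ lacks
some finite limits and colimits.

Other authors also do without these limits. D. Pronk and M. Warren \cite{PW}
use a bicategorical substitute for a model structure on prestacks. In the
absence of a topology, L. Moser and M. Sarazola \cite{MS} obtain a model
category by enlarging $\Fib(E)$ to the category of marked categories over $E$.
J. Bourke \cite{Bo} proves that many $2$-categories of weak structures and
pseudomorphisms are accessible and have flexible limits, and points out that
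they are rarely locally presentable.

The aim of this paper is to remove the word `generalized', and then to find
the range of the resulting theorem. We show that \emph{$\Fib(E)$ is locally
presentable}, so it has all small limits and colimits. Its equalizers are in
general not those of $CAT_{/E}$ (see Remark \ref{eq}). More generally, for every
small bicategory $K$, the pseudofunctors from $K^{op}$ to categories, or to
enriched categories, form with the pseudonatural transformations a locally
presentable category (see Theorem \ref{lp}). The closest earlier result is
\cite[Appendix A]{Ho}, on limits and colimits of categories fibred in
groupoids. Our construction of coequalizers rests on one observation: since
restriction functors are only preserved up to isomorphism, isomorphic objects
can be identified in one fibre without identifying anything in the others.

Concerning stacks, let $K$ carry a topology in the sense of R. Street
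\cite{Str2}. We prove that the pseudofunctors $K^{op}\to CAT$ form a proper
combinatorial Quillen model category, with the local equivalences as weak
equivalences and the stacks as fibrant objects (see Theorem \ref{main}). For an
ordinary site this is $\Champ(E)$. We give explicit generating sets, and we show
that the fibrations are exactly the isofibrations satisfying relative descent.
For ordinary sites one implication is \cite[Proposition 37]{St}. Similar
descriptions are known for simplicial presheaves \cite[Theorem 7.4]{DHI} and,
with lifting up to isomorphism, for prestacks \cite{PW}.

The theorem has a converse. The model structures just described are exactly
those whose cofibrations are the maps injective on objects and whose weak
equivalences are stable under pullback along isofibrations (see Theorem
\ref{converse}). Correspondences between topologies and left exact localizations
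are classical for presheaves of sets. For their two-dimensional and simplicial
forms see \cite{Str1,Str2} and \cite{TV}. Here we assume neither accessibility
nor exactness with respect to comma objects, so non-invertible arrows need a
separate argument.

Finally, we construct model categories of enriched fibred categories (see
Theorem \ref{higher}). For simplicial enrichment we obtain a proper model
category whose fibrant objects are stacks of $\infty$-categories. Models for
such stacks by strict presheaves are known \cite{HS,Me}, and ours is transferred
from one of that kind. In the enriched case we do not describe all the
fibrations. The Appendix settles a further natural question: the category
$\Fib(E)$ is cartesian closed if and only if $E$ is a groupoid.

\section{Fibred categories and pseudofunctors}

This section fixes notation and collects standard facts. We use the axiom of
choice. We write $CAT$ for the category of small categories, $[1]$ for the
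category $0\to 1$, and $J$ for the groupoid $0\cong 1$. A group is regarded as a
category with one object. A \emph{surjective equivalence} is an equivalence
that is surjective on objects.

\subsection{The category $\Ps(K;\V)$}
Let $\V$ be a locally presentable closed symmetric monoidal category. The
reader interested only in ordinary stacks may take $\V=SET$. The category
$\VCAT$ of small $\V$-categories is locally presentable \cite{KL}. We write
$\mathbb{I}$ for the unit $\V$-category and $[A,B]$ for the ordinary category
of $\V$-functors $A\to B$. An arrow of a $\V$-category is an arrow of its
underlying category. The $2$-category $\VCAT$ has tensors $C\otimes A$ and
cotensors with small categories $C$. Consequently a natural transformation
between $\V$-functors out of a colimit is the same as a compatible family of
natural transformations.

Let $K$ be a small bicategory. We denote by $\Ps(K;\V)$ the ordinary category
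of pseudofunctors $K^{op}\to\VCAT$ and pseudonatural transformations, and we
put $\Ps(K)=\Ps(K;SET)$. A $1$-cell $f\colon T\to S$ acts by
$f^{*}\colon F(S)\to F(T)$. A map $u\colon F\to G$ has components $u_S$ and
invertible constraints $u_f\colon f^{*}u_S\to u_Tf^{*}$. We call $u$ injective on
objects, fully faithful, an isofibration or a (surjective) equivalence if every
$u_S$ is so. The maps $F\to G$ and their modifications form a category
$\Hom(F,G)$. A map $C\otimes F\to G$ is the same as a functor $C\to\Hom(F,G)$.

If $E$ is a category, the Grothendieck construction $\Ps(E)\to\Fib(E)$ is an
equivalence of ordinary categories and an isomorphism on hom-categories
\cite[Theorem 10.6.16]{JY}. We identify the two.

\subsection{Transport of structure}
\begin{lem}\label{transport}
{\rm (1)} Let $u\colon F\to G$ be a map, and for every $S$ and $x\in F(S)$ let
$\theta_x\colon u_S(x)\to y_x$ be an isomorphism. There is a unique map $u'$
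with $u'_S(x)=y_x$ such that $\theta$ is a modification $u\to u'$.

{\rm (2)} Let $F$ be a pseudofunctor. Every family of equivalences
$F(S)\to C(S)$, or $C(S)\to F(S)$, underlies a map of $\Ps(K;\V)$ for a
suitable pseudofunctor structure on the $C(S)$.

{\rm (3)} Let $p\colon F\to G$ be fully faithful and let $t\colon X\to G$. Every
lifting of the object functions of $t$ through those of $p$ comes from a unique
lifting of $t$ through $p$.

{\rm (4)} Let $q\colon F\to Q$ be a surjective equivalence. A map $F\to X$
whose components factor through those of $q$ factors uniquely through $q$.
\end{lem}
\begin{proof}
For (1), conjugate the components and constraints of $u$ by $\theta$. For (2),
choose adjoint inverses and transport the structure of $F$. In (3) and (4) the
components of the required map are determined. Composition with $p_S$,
respectively $q_S$, is fully faithful on functor categories. Hence the
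constraints exist, are unique, and satisfy the axioms.
\end{proof}

\subsection{The Yoneda lemma}
Put $h_S=K(-,S)$. For every $\V$-category $A$ we have
$\Hom(h_S\otimes A,F)\cong\Hom(h_S,[A,F(-)])$. By the bicategorical Yoneda
lemma, evaluation at $1_S$ is an equivalence
\begin{equation}\label{yoneda}
\ev\colon\Hom(h_S\otimes A,F)\to[A,F(S)].
\end{equation}
Given $t$ and an isomorphism $\theta\colon\ev(t)\to a$, apply Lemma
\ref{transport}(1) with $\theta$ at the objects $(1_S,z)$ and identities
elsewhere. This gives $t'$ with $\ev(t')=a$, which we say is obtained by
\emph{changing $t$ at $1_S$}. Thus (\ref{yoneda}) is a surjective equivalence.

We abbreviate $h_S\otimes\mathbb{I}$ to $h_S$. For $x\in F(S)$ we choose
$\hat{x}\colon h_S\to F$ with $\ev(\hat x)=x$. An arrow $\alpha\colon x\to x'$
then corresponds to a unique modification $\hat\alpha\colon\hat x\to\hat x'$.
The constraints identify its component at $f$ with $f^{*}\alpha$.

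\section{Limits and colimits of fibred categories}

\begin{thm}\label{lp}
For every small bicategory $K$, the category $\Ps(K;\V)$ is locally
presentable. In particular, for every small category $E$, the category
$\Fib(E)$ is locally presentable, hence complete and cocomplete.
\end{thm}

Three lemmas precede the proof. The pushout case of the first uses the dual of
an observation of Joyal and Street \cite{JS}; compare \cite[Lemma 17]{St}.

\begin{lem}\label{objectwise}
The category $\Ps(K;\V)$ has coproducts, filtered colimits, and pushouts of maps
that are injective on objects. They are computed objectwise.
\end{lem}
\begin{proof}
\emph{Step 1.} Let $D$ be a diagram of one of these kinds in $\VCAT$. A
pseudo-cocone on $D$ consists of $\V$-functors $t_i\colon D_i\to X$ and
isomorphisms $\theta_a\colon t_i\to t_jD_a$, functorial in $a\colon i\to j$. We
claim that it is isomorphic to a cocone.

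Let $\mathrm{el}(D)$ be the category of elements of the diagram of sets
$Ob(D)$. The $\theta_a$ make $(i,x)\mapsto t_i(x)$ a functor on
$\mathrm{el}(D)$ that inverts all arrows. In the three cases, a connected
component of $\mathrm{el}(D)$ is a point, a filtered category, or the free
category on an oriented tree. So its groupoid of fractions is equivalent to a
point. Our functor is therefore isomorphic to one that sends all arrows to
identities. Conjugating the $t_i$ by this isomorphism gives a cocone.

\emph{Step 2.} Now let $D$ be such a diagram in $\Ps(K;\V)$, and let
$\iota_{i,S}\colon D_i(S)\to C(S)$ be the objectwise colimits. For
$f\colon T\to S$, the constraints of the maps $D_a$ make the
$\iota_{i,T}f^{*}$ a pseudo-cocone on $D(S)$. Step 1 gives a $\V$-functor
$f^{*}\colon C(S)\to C(T)$ and isomorphisms
\[
\iota_{i,f}\colon f^{*}\iota_{i,S}\to\iota_{i,T}f^{*}
\]
compatible with the constraints of the $D_a$. By the two-dimensional universal
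property of $C(S)$, there is a unique way to define the action of $2$-cells on
$C$, and its composition and unit constraints, so that the $\iota_i$ satisfy the
axioms for a pseudonatural transformation. The pseudofunctor axioms for $C$ hold
because they hold after composing with every $\iota_{i,S}$. The compatibility
above says that $\iota_jD_a=\iota_i$.

Let $t_i\colon D_i\to X$ be a cocone. There are unique $t_S\colon C(S)\to X(S)$
with $t_S\iota_{i,S}=t_{i,S}$. The equations $t\iota_i=t_i$ prescribe the
composites of the constraint $t_f$ with the $\iota_{i,S}$, and these form a
compatible family. So $t_f$ exists and is unique. Again the axioms can be
checked after composing with the $\iota_{i,S}$.
\end{proof}

\begin{lem}\label{collapse}
Let $H\in\Ps(K;\V)$, and suppose given a set of isomorphisms in each $H(S)$.
There is a universal map $H\to Q$ sending all these isomorphisms to identities.
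\end{lem}
\begin{proof}
Let $\Gamma_S$ be the subgroupoid of the underlying category of $H(S)$ that
contains all the objects and is generated by the given isomorphisms. The
$\Gamma_S$ need not be stable under restriction.

We first kill automorphisms. An automorphism $\gamma$ of $x$ in $\Gamma_S$ gives
an automorphism $\hat\gamma$ of $\hat x$, that is, a map
$\mathbb{Z}\otimes h_S\to H$. Since (\ref{yoneda}) is faithful, a map
$t\colon H\to X$ satisfies $t\hat\gamma=1$ if and only if $t_S(\gamma)=1$. Let
$H\to H'$ be the pushout of the coproduct, over all $S$ and $\gamma$, of the
projections $\mathbb{Z}\otimes h_S\to h_S$. These are bijective on objects. By
Lemma \ref{objectwise} the pushout exists and $H\to H'$ is bijective on objects.
It is the universal map sending every $\gamma$ to an identity.

The image $\Gamma'_S$ of $\Gamma_S$ in $H'(S)$ is a subgroupoid with at most one
arrow between any two objects. Choose one object in each of its components, and
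let $Q(S)$ be the full subcategory of $H'(S)$ on the chosen objects. Conjugation
by the arrows of $\Gamma'_S$ defines a retraction $q_S\colon H'(S)\to Q(S)$. It is
a surjective equivalence, and a $\V$-functor factors through it exactly when it
sends $\Gamma'_S$ to identities. By Lemma \ref{transport}(2) the $q_S$ form a
map $q\colon H'\to Q$. By Lemma \ref{transport}(4) the composite $H\to H'\to Q$
has the required universal property.
\end{proof}

\begin{lem}\label{small}
Every object $h_S\otimes A$ is $\kappa$-presentable for some regular cardinal
$\kappa$.
\end{lem}
\begin{proof}
Choose $\kappa$ so that $K$ has fewer than $\kappa$ cells and both $A$ and
$[1]\otimes A$ are $\kappa$-presentable. Then $[A,-]\colon\VCAT\to CAT$
preserves $\kappa$-filtered colimits. By Lemma \ref{objectwise} we are reduced
to $\V=SET$ and $A=\ast$.

Let $\iota_i\colon F_i\to F$ be a $\kappa$-filtered colimit. A map $h_S\to F$
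consists of objects $x_g$ indexed by the $1$-cells $g$ with target $S$, arrows
$x_g\to x_{g'}$ indexed by $2$-cells, and isomorphisms $f^{*}x_g\to x_{gf}$.
There are fewer than $\kappa$ data, subject to fewer than $\kappa$ equations.
As the colimit is objectwise, all the $x_g$ come from one $F_i$. Using the
constraints of $\iota_i$, the other data become arrows between images of objects
of $F_i$. They come from a later $F_j$, and the equations hold at a still later
stage. In the same way, two maps $h_S\to F_i$ that agree in $F$ agree in some
$F_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lp}]
We first construct the coequalizer of $u,v\colon F\to G$. Let $H$ be the
pushout of $F\sqcup F\to J\otimes F$ along $(u,v)$, which exists by Lemma
\ref{objectwise}. A map $H\to X$ is a map $t\colon G\to X$ together with an
invertible modification $tu\to tv$. If the components of this modification are
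identities, then $tu=tv$ by the uniqueness in Lemma \ref{transport}(1). So Lemma
\ref{collapse}, applied to the components of the universal modification, gives
the coequalizer. Since coproducts exist, $\Ps(K;\V)$ is cocomplete.

A cocomplete category with a strong generator consisting of presentable objects
is locally presentable \cite[Theorem 1.20]{AR}. Let $\mathcal{G}$ be a small
dense subcategory of $\VCAT$ containing $\mathbb{I}$. By Lemma \ref{small} it
suffices to show that the objects $h_S\otimes A$ and $h_S\otimes([1]\otimes A)$,
for $A\in\mathcal{G}$, form a strong generator.

Suppose $u,v\colon F\to G$ agree on all maps out of these objects. Since
(\ref{yoneda}) is surjective, $u_S=v_S$ for all $S$. Let $f\colon T\to S$ and
$x\in F(S)$. The component at $1_S$ of the constraint $(u\hat x)_f$ is
$u_T(c)\circ u_{f,x}$, where $c$ is the corresponding constraint of $\hat x$.
Since $u\hat x=v\hat x$ and $c$ is invertible, $u_{f,x}=v_{f,x}$. Hence $u=v$.

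Now let $m\colon F\to G$ be a monomorphism through which all maps from our
objects to $G$ factor. For $A\in\mathcal{G}$ the functor $\Hom(h_S\otimes A,m)$
is an isomorphism, so $[A,m_S]$ is a surjective equivalence. Suppose
$m_Sa=m_Sa'$. There is an isomorphism $\theta\colon a\to a'$ with $m_S\theta=1$.
Choose $t$ with $\ev(t)=a$, and change it at $1_S$ along $\theta$ to get $t'$.
Then $mt=mt'$, so $t=t'$ and $a=a'$. Thus $[A,m_S]$ is bijective on objects. By
density every $m_S$ is an isomorphism, and so is $m$.
\end{proof}

\begin{rem}[Equalizers]\label{eq}
Let $u,v\colon F\to G$ be cartesian functors, and let $Z$ be their equalizer in
$CAT_{/E}$. Call a set $X$ of objects of $Z$ \emph{stable} if, for every
$x\in X$ over $S$ and every $f\colon T\to S$, there is an arrow $x'\to x$ of $Z$
over $f$ that is cartesian in $F$ and has $x'\in X$. The union of all stable sets
is stable, and the full subcategory of $Z$ on it is the equalizer in $\Fib(E)$.
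Indeed, an arrow of $Z$ that is cartesian in $F$ is cartesian in $Z$, because
its image in $G$ is cartesian. Moreover, the objects in the image of a cartesian
functor equalizing $u$ and $v$ form a stable set.

For example, let $E$ be a nontrivial group, and let $u(g)=(g,1)$ and
$v(g)=(g,g)$, two sections of the first projection $E\times E\to E$. Then $Z$ is
the trivial group, which is not fibred over $E$. The equalizer in $\Fib(E)$ is
empty.
\end{rem}

\begin{rem}[Large bases]
Let $E$ be large, and apply Theorem \ref{lp} in a universe in which it is small.
The fibred categories with small fibres are closed under small products and
coproducts, and under equalizers by Remark \ref{eq}. They are closed under
coequalizers, because the map $H\to Q$ of Lemma \ref{collapse} is full and
surjective on objects. So they form a complete and cocomplete category over any
base, and any generalized model structure on it is a Quillen model structure.
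\end{rem}

\section{The model category for stacks over a bicategorical site}

In this section and the next, $\V=SET$ and $K$ is a small bicategory.

A \emph{sieve} on $S$ is a set of $1$-cells with target $S$ that is closed under
precomposition and isomorphism. We regard it as a full subobject
$R\subset h_S$. For $f\colon T\to S$ we put $f^{*}R=\{g\mid fg\in R\}$. A
\emph{topology} $\tau$ on $K$ \cite{Str2} is a choice of \emph{covering} sieves
subject to three axioms. Every $h_S$ covers. If $R$ covers, so does every
$f^{*}R$. If $R$ covers and $f^{*}R'$ covers for all $f\in R$, then $R'$ covers.
It follows that covering sieves are closed under finite intersections and under
enlargement. A condition on the $1$-cells $f$ with target $S$ \emph{holds
locally} if it holds for all $f$ in some covering sieve.

\begin{defn}
An object $F$ of $\Ps(K)$ is a \emph{stack} if $\Hom(h_S,F)\to\Hom(R,F)$ is an
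equivalence for every covering sieve $R\subset h_S$. A map $u\colon F\to G$ is a
\emph{local equivalence} if the following hold for every $S$.

(L0) For $y\in G(S)$, locally $f^{*}y$ is isomorphic to an object in the image
of $u$.

(L1) For $x,x'\in F(S)$ and $\beta\colon ux\to ux'$, locally the arrow
$uf^{*}x\to uf^{*}x'$ induced by $f^{*}\beta$ is the image of an arrow
$f^{*}x\to f^{*}x'$.

(L2) For parallel arrows $\alpha,\alpha'$ of $F(S)$ with $u\alpha=u\alpha'$,
locally $f^{*}\alpha=f^{*}\alpha'$.
\end{defn}

Over an ordinary site these are Giraud's stacks and bicovering maps. For maps
$i\colon A\to B$ and $p\colon F\to G$ we write
\[
\langle i,p\rangle\colon\Hom(B,F)\to\Hom(A,F)\times_{\Hom(A,G)}\Hom(B,G)
\]
for the canonical functor. An isofibration $p$ \emph{satisfies descent} if
$\langle r,p\rangle$ is an equivalence for every covering sieve
$r\colon R\subset h_S$. The pullback here is a homotopy pullback by Lemma
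\ref{lifting}(1) below. So over an ordinary site this is property $P$ of
\cite[Definition 27]{St}.

Let $\mathcal{K}$ consist of the three functors $\emptyset\to\ast$,
$\{0,1\}\to[1]$ and $(0\rightrightarrows1)\to[1]$. The functors with the right
lifting property with respect to $\mathcal{K}$ are the surjective equivalences.
Writing $\square$ for the pushout product, put
\begin{align*}
\mathcal{I}&=\{k\times h_S\mid k\in\mathcal{K},\ S\in K\},\\
\mathcal{J}&=\{(\ast\to J)\times h_S\mid S\in K\}\cup
\{k\,\square\,r\mid k\in\mathcal{K},\ r\text{ a covering sieve}\}.
\end{align*}

\begin{thm}\label{main}
Let $\tau$ be a topology on a small bicategory $K$. Then $\Ps(K)$ is a proper
combinatorial Quillen model category $\Champ(K,\tau)$ in which

{\rm (1)} the weak equivalences are the local equivalences;

{\rm (2)} the cofibrations are the maps that are injective on objects;

{\rm (3)} the fibrations are the isofibrations that satisfy descent.

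\noindent The fibrant objects are the stacks. The sets $\mathcal{I}$ and
$\mathcal{J}$ generate the cofibrations and the trivial cofibrations.
\end{thm}

The proof occupies the rest of the section. For maps $u\colon F\to G$ and
$p\colon H\to G$, let $F\times^h_GH$ be the iso-comma object. Its objects over
$S$ are the triples $(x,z,\theta\colon ux\cong pz)$. A map into it is a pair of
maps, into $F$ and $H$, with an invertible modification between the two
composites to $G$.

\begin{lem}\label{pullback}
If $p$ is an isofibration, then the pullback $F\times_GH$ is computed
objectwise, and $F\times_GH\to F\times^h_GH$ is an equivalence.
\end{lem}
\begin{proof}
The objectwise pullback $P(S)$ is the full subcategory of
$(F\times^h_GH)(S)$ on the triples in which $\theta$ is an identity. Its
inclusion is an equivalence because $p_S$ is an isofibration. By Lemma
\ref{transport}(2) the inclusions form a map $P\to F\times^h_GH$. By Lemma
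\ref{transport}(3), a map into $F\times^h_GH$ factors through $P$, and then
uniquely, exactly when its modification is an identity.
\end{proof}

\begin{lem}\label{lifting}
{\rm (1)} If $i$ is injective on objects and $p$ is an isofibration, then
$\langle i,p\rangle$ is an isofibration.

{\rm (2)} The $\mathcal{I}$-injective maps are the surjective equivalences. The
$\mathcal{I}$-cofibrations are the maps that are injective on objects.

{\rm (3)} The $\mathcal{J}$-injective maps are the isofibrations that satisfy
descent.
\end{lem}
\begin{proof}
(1) Let $t\colon B\to F$, and let $\alpha\colon ti\cong a$ and
$\beta\colon pt\cong b$ satisfy $p\alpha=\beta i$. For $z\in B(S)$ let
$\theta_z$ be $\alpha_{z'}$ if $z=i(z')$, and otherwise any isomorphism with
source $t(z)$ lifting $\beta_z$. Lemma \ref{transport}(1) gives
$\theta\colon t\cong t'$, and its uniqueness clause gives $t'i=a$ and $pt'=b$.

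(2) If $p$ is $\mathcal{I}$-injective, then $\Hom(h_S,p)$ is a surjective
equivalence, hence so is $p_S$ by (\ref{yoneda}). Conversely, a surjective
equivalence lifts against every map that is injective on objects: choose a
lifting on objects and apply Lemma \ref{transport}(3). This proves the first
assertion, and shows that maps injective on objects are
$\mathcal{I}$-cofibrations. By Lemma \ref{objectwise}, relative
$\mathcal{I}$-cell complexes and their retracts are injective on objects.

(3) The map $p$ lifts against $(\ast\to J)\times h_S$ exactly when
$\Hom(h_S,p)$ is an isofibration. By (1) this holds if $p$ is an isofibration.
Conversely, suppose it holds, and let $\beta\colon px\cong y$ in $G(S)$. Change
$p\hat x$ at $1_S$ along $\beta$, lift the resulting isomorphism, and evaluate.
This lifts $\beta$. Finally, an isofibration $p$ lifts against all the
$k\,\square\,r$ exactly when $\langle r,p\rangle$ is a surjective equivalence.
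By (1) this is the same as being an equivalence.
\end{proof}

For the next lemma we use the following theorem of Giraud
\cite[Chapitre II, Corollaire 2.1.4]{Gi}: over a small ordinary site, a map $u$
is a local equivalence if and only if $\Hom(u,X)$ is an equivalence for every
stack $X$. For ordinary sites, part (3) is \cite[Lemma 33]{St}.

\begin{lem}\label{closure}
{\rm (1)} Local equivalences include the equivalences, are closed under
retracts, and have the two out of three property.

{\rm (2)} The local equivalences that are injective on objects are closed under
pushouts and transfinite compositions.

{\rm (3)} Local equivalences are stable under pullback along isofibrations. In
particular they are stable under products with any object.
\end{lem}
\begin{proof}
Suppose first that $K$ is a category. Then (1) follows from Giraud's theorem.
By that theorem and Lemma \ref{lifting}(1), a map $i$ that is injective on
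objects is a local equivalence if and only if $\Hom(i,X)$ is a surjective
equivalence for every stack $X$. The functor $\Hom(-,X)$ takes colimits to
limits, since cotensors exist. Surjective equivalences of categories are closed
under pullbacks and limits of continuous towers. This gives (2).

In general, let $E$ be the free category on the graph of objects and $1$-cells
of $K$. Composing paths, with a fixed bracketing, gives a pseudofunctor
$\pi\colon E\to K$ that is surjective on $1$-cells. For a sieve $L$ of $E$, let
$\pi L$ be the sieve of all $1$-cells isomorphic to some $\pi(l)$ with $l\in L$.
Declare a sieve $L$ on $S$ to be covering if $\pi(e^{*}L)$ covers for every arrow
$e$ of $E$ with target $S$.

This is a topology on $E$. The first two axioms are immediate. For the third,
let $L$ cover and let $l^{*}L'$ cover for all $l\in L$. Given $e$ and
$l\in e^{*}L$, the sieve $\pi(l)^{*}\pi(e^{*}L')$ contains $\pi((el)^{*}L')$, so
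it covers. As $\pi(e^{*}L)$ covers, so does $\pi(e^{*}L')$.

For a sieve $R$ of $K$ we have $\pi(e^{*}\pi^{-1}R)=\pi(e)^{*}R$. Hence $R$
covers if and only if $\pi^{-1}R$ does. In each of (L0)--(L2), the $1$-cells $f$
satisfying the condition form a sieve. It follows that restriction
$\Ps(K)\to\Ps(E)$ preserves and reflects local equivalences. It does not change
components, so it preserves the colimits of Lemma \ref{objectwise}. Thus (1)
and (2) follow from the case already treated.

For (3), let $u\colon F\to G$ be a local equivalence and $p\colon H\to G$ an
isofibration. By Lemma \ref{pullback} it suffices to treat the projection
$F\times^h_GH\to H$. Condition (L0) at $z$ follows from (L0) for $u$ at $pz$.
Given $(x,z,\theta)$, $(x',z',\theta')$ and $\gamma\colon z\to z'$, condition
(L1) follows from (L1) for $u$ at $\theta'^{-1}p(\gamma)\theta$. Parallel arrows
$(\alpha,\gamma)$ and $(\alpha',\gamma)$ satisfy $u\alpha=u\alpha'$, so (L2)
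follows from (L2) for $u$.
\end{proof}

\begin{lem}\label{acyclic}
An isofibration $p\colon F\to G$ that satisfies descent and is a local
equivalence is a surjective equivalence.
\end{lem}
\begin{proof}
For every covering sieve $r$, the functor $\langle r,p\rangle$ is a surjective
equivalence.

Let $\alpha,\alpha'\colon x\to x'$ in $F(S)$ satisfy $p\alpha=p\alpha'$. By (L2),
$\hat\alpha$ and $\hat\alpha'$ agree on some covering sieve $r$. So they have the
same image under $\langle r,p\rangle$, and $\alpha=\alpha'$. Thus $p$ is
faithful.

Let $\beta\colon px\to px'$, and let $\hat\beta\colon p\hat x\to p\hat x'$ be the
corresponding modification. By (L1), its components on some covering sieve $r$
lift to $F$. Since $p$ is faithful, the lifts form a modification
$\hat xr\to\hat x'r$. Since $\langle r,p\rangle$ is full, $\hat\beta$ lifts, and
so does $\beta$. Thus $p$ is fully faithful.

Let $y\in G(S)$. By (L0), and because $p$ is an isofibration, there is a
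covering sieve $r$ such that the object functions of $\hat yr$ lift to $F$. By
Lemma \ref{transport}(3) the map $\hat yr$ lifts. Since $\langle r,p\rangle$ is
surjective on objects, $\hat y$ lifts, and so does $y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\W$ be the class of local equivalences. By Theorem \ref{lp}, the category
$\Ps(K)$ is complete and cocomplete and all its objects are small. In view of
Lemma \ref{closure}(1), the recognition theorem \cite[Theorem 2.1.19]{Hov} gives
a model category generated by $\mathcal{I}$ and $\mathcal{J}$ once we know that
\[
\mathcal{J}\text{-cell}\subset\W\cap\mathcal{I}\text{-cof}
\qquad\text{and}\qquad
\mathcal{I}\text{-inj}=\W\cap\mathcal{J}\text{-inj}.
\]
The maps in $\mathcal{J}$ are injective on objects, by Lemma \ref{objectwise}.
A covering sieve $r$ is a local equivalence, hence so is $C\times r$ for every
category $C$. By Lemma \ref{closure}(2) and two out of three, $k\,\square\,r$
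is in $\W$. The other maps in $\mathcal{J}$ are equivalences. The inclusion now
follows from Lemmas \ref{closure}(2) and \ref{lifting}(2). The equality follows
from Lemmas \ref{lifting} and \ref{acyclic}.

Lemma \ref{lifting} identifies the cofibrations and fibrations. Applied to maps
into the terminal object, it identifies the fibrant objects. All objects are
cofibrant, so the model category is left proper. It is right proper by Lemma
\ref{closure}(3).
\end{proof}

\section{Recovering the topology from the model category}

\begin{thm}\label{converse}
The assignment $\tau\mapsto\Champ(K,\tau)$ is a bijection from the topologies on
$K$ to the model structures on $\Ps(K)$ whose cofibrations are the maps injective
on objects and whose weak equivalences are stable under pullback along
isofibrations.
\end{thm}

Fix such a model structure, with weak equivalences $\W$. We begin with some
formal consequences of the hypotheses.

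The trivial fibrations are the surjective equivalences, by Lemma
\ref{lifting}(2). An equivalence $F\to G$ factors through $F\times^h_GG$ as a
section of a trivial fibration followed by a trivial fibration, so it is in
$\W$. Hence every fibration is an isofibration. Let $w\colon F\to G$ be in $\W$
and let $H\to G$ be any map. Then the projection $F\times^h_GH\to H$ is in $\W$:
it is the pullback of $w$ along the isofibration $G\times^h_GH\to G$, followed by
a trivial fibration. By two out of three, the diagonal
$\delta_w\colon F\to F\times^h_GF$ is in $\W$.

A \emph{replete subobject} $P\subset G$ is a family of subcategories
$P(S)\subset G(S)$, not necessarily full, with three properties. It contains
every isomorphism that has an end in it. It is stable under the functors
$f^{*}$. For $x\in P(S)$ it contains the arrows $f^{*}x\to g^{*}x$ induced by
$2$-cells. Sieves are examples. The inclusion $P\subset G$ is an isofibration,
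and a map factors through it as soon as its components do.

\begin{lem}\label{image}
If a map $F\to G$ in $\W$ factors through a replete subobject $P$, then the
inclusion $P\subset G$ is in $\W$.
\end{lem}
\begin{proof}
The factor $F\to P$ is the pullback of $F\to G$ along the inclusion, so it is in
$\W$. Apply two out of three.
\end{proof}

\begin{lem}\label{topology}
The sieves whose inclusion is in $\W$ form a topology $\tau$.
\end{lem}
\begin{proof}
The first axiom is clear. The second holds because $f^{*}R$ is equivalent over
$h_T$ to $R\times^h_{h_S}h_T$. Pulling one sieve back along another shows that
$\tau$ is closed under binary intersections.

Let $R$ be in $\tau$, and let $R'$ be a sieve on the same object $S$ with
$f^{*}R'$ in $\tau$ for all $f\in R$. Factor $R'\subset h_S$ as a trivial
cofibration $j\colon R'\to Z$ followed by a fibration $p\colon Z\to h_S$. We must
show that $p$ is in $\W$.

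The map $R'=R'\times_{h_S}R'\to Z\times_{h_S}Z$ is a composite of two pullbacks
of $j$ along isofibrations. So the diagonal $Z\to Z\times_{h_S}Z$ is in $\W$.
Its source and target are fibrant over $h_S$. By K. Brown's lemma
\cite[Lemma 1.1.12]{Hov} in the slice over $h_S$, it is an objectwise
equivalence. Hence $p$ is faithful, and two objects of $Z$ with the same image
are isomorphic over the identity.

Let $\sigma\colon f\to g$ be a $2$-cell between members $T\to S$ of $R$. It
defines a map $[1]\times h_T\to h_S$. This map sends $[1]\times R''$ into $R'$,
where $R''=f^{*}R'\cap g^{*}R'$ is in $\tau$. The inclusion
$[1]\times R''\subset[1]\times h_T$ is a trivial cofibration, so the map lifts to
$Z$. Evaluating at $1_T$, and using that $p$ is an isofibration, we find that
$\sigma$ is in the image of $p$.

It follows that $R\times_{h_S}Z\to R$ is a surjective equivalence. The maps
$R\subset h_S$ and $R\times_{h_S}Z\to Z$ are in $\W$, hence so is $p$.
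\end{proof}

\begin{lem}\label{local}
Every map $w\colon F\to G$ in $\W$ is a local equivalence for $\tau$.
\end{lem}
\begin{proof}
\emph{Step 1: objects.} Let $y\in G(S)$. The projection
$F\times^h_Gh_S\to h_S$, formed with $\hat y$, is in $\W$. It factors through the
sieve of those $f$ for which $f^{*}y$ is in the essential image of $w$. By Lemma
\ref{image} this sieve covers. So every map in $\W$ satisfies (L0).

\emph{Step 2: invertible arrows.} Condition (L0) for $\delta_w$ at
$(x,x',\beta)$ gives (L1) for $w$ at the invertible arrow $\beta$. Condition
(L1) for $\delta_w$ at $(\alpha,\alpha')$ gives (L2) for $w$ at
$\alpha,\alpha'$. So all maps in $\W$ satisfy (L1) and (L2) for invertible
arrows, and it remains only to prove (L1) in general.

\emph{Step 3: arbitrary arrows.} Given objects $z,z'$ of $F(T)$, call an arrow
$wz\to wz'$ \emph{locally liftable} if it satisfies (L1). Such arrows are closed
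under composition and restriction. They include the images of arrows $z\to z'$
and, by Step 2, all invertible arrows.

Fix $x,x'\in F(S)$ and $\beta\colon wx\to wx'$. Put $B=[1]\times h_S$, and let
$b\colon B\to G$ correspond to $\hat\beta\colon w\hat x\to w\hat x'$. For a
$2$-cell $\sigma\colon f\to g$ between $1$-cells with target $S$, let
\[
b(\sigma)\colon w\hat x(f)\to w\hat x'(g)
\]
be the image of $(0\to1,\sigma)$. Let $N$ be the set of $\sigma$ for which
$b(\sigma)$ is locally liftable. It is closed under precomposition with
$1$-cells, and under vertical composition on either side with arbitrary
$2$-cells. Hence the two copies of $h_S$ in $B$, together with the arrows
$(0\to1,\sigma)$ for $\sigma\in N$, form a replete subobject $P\subset B$.

An arrow of $F\times^h_GB$ over $(0\to1,\sigma)$ expresses $b(\sigma)$ as a
composite
\[
w\hat x(f)\cong wz\xrightarrow{w\alpha}wz'\cong w\hat x'(g),
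\]
so that $\sigma\in N$. Thus the projection $F\times^h_GB\to B$ factors through
$P$. By Lemma \ref{image}, $P\subset B$ is a trivial cofibration. The codiagonal
$\nabla\colon B\sqcup_PB\to B$ is then in $\W$. It is bijective on objects, so it
too is a trivial cofibration.

We now convert this into a statement about invertible arrows. Let
$C=\{1,\epsilon\}$ be the group of order two. Let $X$ be the objectwise quotient
of $C\times h_S$ that identifies $(\epsilon,\sigma)$ with $(1,\sigma)$ for
$\sigma\in N$. By the closure properties of $N$, no other arrows are identified,
and $X$ is a pseudofunctor. The evident map $s\colon h_S\to X$ has an
automorphism $e$ with components $(\epsilon,1_f)$. The two maps $B\to X$
corresponding to $e$ and to $1_s$ agree on $P$, so they define a map
$B\sqcup_PB\to X$. Pushing $\nabla$ out along it gives a map $X\to X'$ in $\W$
that sends $e$ to the identity.

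By Step 2 this map satisfies (L2) for invertible arrows. Hence locally
$(\epsilon,1_f)=(1,1_f)$ in $X$, that is, locally $1_f\in N$. So $f^{*}\beta$ is
locally liftable for all $f$ in a covering sieve. By the third axiom of a
topology, $\beta$ is locally liftable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
Each $\Champ(K,\tau)$ has the stated properties, by Lemma \ref{closure}(3). A
sieve covers if and only if its inclusion is a local equivalence, so the
assignment is injective.

For surjectivity, take $\W$ and $\tau$ as above. By Lemma \ref{local}, $\W$
consists of local equivalences. Conversely, if $r$ is a covering sieve, then
$C\times r$ is in $\W$ for every category $C$. As in the proof of Theorem
\ref{main}, every map in $\mathcal{J}$ is then a trivial cofibration of the given
model structure. So $\W$ contains all trivial cofibrations of $\Champ(K,\tau)$.
It also contains the trivial fibrations, hence all local equivalences. The two
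model structures have the same cofibrations and weak equivalences, so they
coincide.
\end{proof}

\section{Enriched fibred categories and higher stacks}

Let $E$ be a small ordinary site. Suppose that $\VCAT$ has a left proper
combinatorial model structure such that

(a) cofibrations are injective on objects;

(b) equivalences of $\V$-categories are weak equivalences;

(c) a $\V$-category equivalent to a fibrant one is fibrant.

\noindent These conditions hold for categories, for $2$-categories
\cite{La1,La2}, and for simplicial categories (\cite{Be} and
\cite[Proposition A.3.2.4]{HTT}).

Let $\Phi\colon[E^{op},\VCAT]\to\Ps(E;\V)$ be the inclusion of the strict
functors and strict transformations. It preserves all colimits: Step 2 in the
proof of Lemma \ref{objectwise} applies, the pseudo-cocones there being already
cocones. So $\Phi$ has a right adjoint $\mathcal{S}$. Since $\Phi$ also preserves
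tensors with categories, $[A,\mathcal{S}F(S)]\cong\Hom(h_S\otimes A,F)$. By
(\ref{yoneda}) the counit $\Phi\mathcal{S}F\to F$ is an objectwise equivalence.

We call $F$ a \emph{stack} if every $F(S)$ is fibrant and the map
\[
\mathcal{S}F(S)\to\underset{(T\to S)\in R^{op}}{\mathrm{holim}}\ \mathcal{S}F(T)
\]
is a weak equivalence for every covering sieve $R$ on $S$. For $\V=SET$ this is
the usual notion.

\begin{thm}\label{higher}
There is a left proper combinatorial model structure on $\Ps(E;\V)$ whose
fibrant objects are the stacks. For $\V=SET$ it is $\Champ(E)$. For $\V$ the
category of simplicial sets it is proper, and it presents the $\infty$-category
of sheaves of $\infty$-categories on $E$.
\end{thm}
\begin{proof}
\emph{Step 1.} Give $[E^{op},\VCAT]$ the projective model structure. Its
generating (trivial) cofibrations are objectwise (trivial) cofibrations. By (a)
and Lemma \ref{objectwise}, so are the relative cell complexes built from their
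images under $\Phi$. By (b), a map $u$ is an objectwise weak equivalence if and
only if $\mathcal{S}u$ is. Theorem \ref{lp} and the transfer theorem
\cite[Theorem 11.3.2]{Hi} now give a combinatorial model structure on
$\Ps(E;\V)$ whose weak equivalences and fibrations are created by $\mathcal{S}$.

This structure is left proper, since its cofibrations are objectwise
cofibrations and their pushouts are objectwise. By (c) its fibrant objects are
the objectwise fibrant ones. Both $\Phi$ and $\mathcal{S}$ preserve and reflect
weak equivalences, and the counit is one, so they form a Quillen equivalence.

\emph{Step 2.} Choose a set of cofibrant $\V$-categories $A$ whose derived
mapping spaces detect weak equivalences \cite[Proposition A.5]{Du}. Let $\Sigma$
consist of cofibrant approximations to the maps
\[
\underset{(T\to S)\in R}{\mathrm{hocolim}}\ h_T\otimes A\to h_S\otimes A,
\]
for these $A$ and all covering sieves $R$. A left proper combinatorial model
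category has a left Bousfield localization at any set of maps, again left proper
and combinatorial \cite[Theorem 4.7]{Ba}. We localize at $\Sigma$ and at
$\Phi\Sigma$. The pair $(\Phi,\mathcal{S})$ remains a Quillen equivalence
\cite[Theorem 3.3.20]{Hi}. By adjunction, $F$ is $\Phi\Sigma$-local exactly when
$\mathcal{S}F$ is $\Sigma$-local, that is, when $F$ is a stack. The equivalence
of Step 1 thus matches the local objects, so $\mathcal{S}$ preserves and
reflects the new weak equivalences.

For $\V=SET$ the cofibrations are generated by $\mathcal{I}$. The cofibrations
and fibrant objects are those of $\Champ(E)$, and they determine the model
structure.

\emph{Step 3.} Let $\V$ be simplicial sets. The projective model structure is
right proper, because simplicial categories are \cite{Be}. It presents the
presheaves of $\infty$-categories on $E$ \cite[Proposition 1.3.4.25]{HA}, and its
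localization at $\Sigma$ presents the sheaves.

Regard such a presheaf as a complete Segal object in presheaves of spaces. The
Segal and completeness conditions involve only finite limits, and sheafification
of spaces is left exact \cite[Proposition 6.2.2.7]{HTT}. So levelwise
sheafification preserves these conditions, and it is a left exact reflection
onto the sheaves of $\infty$-categories. Hence $\Sigma$-local equivalences are
stable under homotopy pullback, and the localization at $\Sigma$ is right
proper. Finally, $\mathcal{S}$ preserves pullbacks and fibrations, and it
preserves and reflects weak equivalences. So our model structure is right proper
too.
\end{proof}

\section{Appendix: The internal hom}

The category $\Fib(E)$ has an internal hom up to equivalence
\cite[Section 2.3]{St}. In view of Theorem \ref{lp} one may ask for a strict
one, which would make $\Champ(E)$ a cartesian model category. The pushout
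product axiom always holds, by Lemmas \ref{objectwise} and \ref{closure}. Only
closedness is in question.

\begin{prop}
Let $E$ be a small category. Then $\Fib(E)$ is cartesian closed if and only if
$E$ is a groupoid.
\end{prop}
\begin{proof}
Let $E$ be a groupoid. Cartesian arrows are then the same as isomorphisms, so
$\Fib(E)$ is the full subcategory of $CAT_{/E}$ on the isofibrations. Every
fibration $F$ is exponentiable in $CAT_{/E}$ \cite{Gi0}. For any functor
$J\to E$, the inclusion $\ast\times_EF\to J\times_EF$ is an equivalence that is
injective on objects, so it lifts against every isofibration $G\to E$. By
adjunction $G^F\to E$ is an isofibration. Thus $\Fib(E)$ is cartesian closed.

Suppose that $E$ is not a groupoid. Then some arrow $f\colon T\to S$ has no
retraction. Let $q\colon J\times h_S\to Q$ be the universal map sending the
isomorphism $(0,1_S)\cong(1,1_S)$ to an identity. By the proof of Lemma
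\ref{collapse}, $q$ is a surjective equivalence. A map out of $Q$ is an
isomorphism between two maps out of $h_S$ whose component at $1_S$ is an
identity. By (\ref{yoneda}) it is determined by its source and target. So
$m\colon h_S\sqcup h_S\to Q$ is an epimorphism.

Let $C$ be the group of order two. Let $X$ be the quotient of
$C\times h_S\times h_T$ obtained by killing the automorphisms of the objects
$(g,kg)$, for all $k\colon S\to T$ and all $g$ with target $S$. These objects
form a subpresheaf of $h_S\times h_T$ that does not contain $(f,1_T)$. The two
elements of $C$ define two maps $J\times h_S\times h_T\to X$, which agree on both
ends of $J$ and differ at $(f,1_T)$. Both send the isomorphisms
$(0,1_S,k)\cong(1,1_S,k)$ to identities. By Lemma \ref{transport}(4) they factor
through $Q\times h_T$. Hence $m\times h_T$ is not an epimorphism, and
$-\times h_T$ has no right adjoint.
\end{proof}

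\end{document}
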